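\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hF}{h_{\mathrm{F}}}
\newcommand{\sA}{s_{\mathrm{A}}}
\newcommand{\dimLY}{\dim_{\mathrm{LY}}}
\newcommand{\GR}{\Gamma_{\mathrm{R}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ninf}[1]{\|#1\|_\infty}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\textbf{On the variational principle for the affinity exponent via random walks with rare long jumps}}
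\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiao, Li, Pan and Xu proved that the affinity exponent of a Zariski dense Borel Anosov representation in $\SL_n(\R)$ is approached by Lyapunov dimensions of stationary measures on $\PP(\R^n)$. We give a short proof of their theorem. We add rare long jumps to a fixed random walk, and estimate its Lyapunov exponents and Furstenberg entropy from a single step. No free semigroup, Schottky family or Poisson boundary is needed. The same argument applies to the Rauzy gasket.
\end{abstract}

\tableofcontents

\section{Introduction}

This note gives a new proof of the variational principle of Jiao--Li--Pan--Xu \cite{JLPX}, which is used to bound from below the Hausdorff dimension of limit sets in projective space.

We begin with Anosov representations, a notion due to Labourie \cite{Lab}. For $g\in\SL_n(\R)$, write $\sigma_1(g)\geqslant\dots\geqslant\sigma_n(g)$ for its singular values and $\kappa(g)=(\log\sigma_i(g))_i\in\R^n$ for its Cartan projection. Let $\Gamma$ be a hyperbolic group with word length $|\cdot|$. A representation $\rho:\Gamma\to\SL_n(\R)$ is \textit{Borel Anosov} if, for some $c_0>0$,
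\begin{equation}\label{eq:anosov}
\frac{\sigma_p(\rho(\gamma))}{\sigma_{p+1}(\rho(\gamma))}\geqslant c_0e^{c_0|\gamma|}\qquad(\gamma\in\Gamma,\ 1\leqslant p\leqslant n-1).
\end{equation}
For $s\in[0,n-1]$, consider the linear form on $\R^n$
\[
\psi_s(x)=\sum_{i=1}^{\lfloor s\rfloor}(x_1-x_{i+1})+(s-\lfloor s\rfloor)(x_1-x_{\lfloor s\rfloor+2}),
\]
where the last term is absent if $s$ is an integer. The \textit{affinity exponent} of $\rho$ is
\begin{equation}\label{eq:sA}
\sA(\rho)=\sup\Big\{s\in[0,n-1]:\sum_{\gamma\in\Gamma}e^{-\psi_s(\kappa(\rho(\gamma)))}=\infty\Big\}.
\end{equation}
Pozzetti--Sambarino--Wienhard \cite{PSW} adapted this notion from Falconer \cite{Fal}, and showed that it bounds the Hausdorff dimension of the limit set from above.

Lower bounds come from stationary measures. By a \textit{Zariski dense measure} we mean a finitely supported probability measure $\nu$ on $\SL_n(\R)$ whose support generates a Zariski dense subgroup. Let $\lambda(\nu)=\lim_k\frac1k\int\kappa\dd\nu^{*k}$ be its Lyapunov vector and $\mu$ its unique stationary measure on $\PP(\R^n)$. The \textit{Furstenberg entropy} and the \textit{Lyapunov dimension} are
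\begin{gather}
\hF(\mu,\nu)=\sum_g\nu(g)\int\frac{\mathrm{d}g\mu}{\mathrm{d}\mu}\log\frac{\mathrm{d}g\mu}{\mathrm{d}\mu}\dd\mu,\label{eq:hF}\\
\dimLY\mu=\max\{s\in[0,n-1]:\psi_s(\lambda(\nu))\leqslant\hF(\mu,\nu)\}.\label{eq:LY}
\end{gather}
Solving for $s$ in \eqref{eq:LY} gives the usual piecewise formula, as written in \cite{JLPX}.

\begin{thm}[{\cite[Theorem 1.1]{JLPX}}]\label{thm:main}
Let $\rho:\Gamma\to\SL_n(\R)$ be a Borel Anosov representation with Zariski dense image, and let $\varepsilon>0$. Then some Zariski dense measure $\nu$ on $\rho(\Gamma)$ has a stationary measure $\mu$ on $\PP(\R^n)$ with
\[\dimLY\mu\geqslant\sA(\rho)-\varepsilon.\]
\end{thm}

Our proof gives slightly more: the support of $\nu$ generates $\rho(\Gamma)$ as a semigroup.

The earlier proofs build a subsemigroup in which products have little cancellation. In \cite{JLPX} this is a free semigroup, obtained from an extension lemma for hyperbolic groups in the style of Yang \cite{Yang}. One then needs to keep Zariski density, to show that singular values are almost multiplicative, and to identify the Poisson boundary in order to compute $\hF$. Ledrappier--Lessa \cite{LL} extended the theorem to partial flags, using a quasi-geodesic subsemigroup, the theorem of Abels--Margulis--Soifer \cite{AMS} and again the Poisson boundary. Large subsemigroups are also constructed by Morris--Sert \cite{MS} for self-affine sets, and by Skenderi \cite{Ske1,Ske2} for transverse groups and for Zariski dense discrete groups.

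We construct no subsemigroup. We fix a Zariski dense measure $\nu_0$ and put
\[\nu=(1-t)\nu_0+t\,m_S,\]
where $t$ is small and $m_S$ is the uniform measure on the set $S$ of all elements with Cartan projection near a large vector $v$. Zariski density is then automatic. The main observation is that, for small $t$, the stationary measure of $\nu$ is close to that of $\nu_0$ \emph{whatever $S$ is}. It therefore gives little mass to the repelling region of any matrix. Having fixed $t$, we let $v$ go to infinity, so that the jumps dominate both the exponents and the entropy. Furstenberg's formula gives $\lambda(\nu)\approx tv$, and discreteness gives $\hF\gtrsim t\log\#S$. The only results quoted are three textbook facts on random matrix products and the existence of the limit map.

The closest precedent for this approach is the theorem of Gou\"ezel--Math\'eus--Maucourant \cite[Theorem 1.4]{GMM} that, for uniform measures on large balls of a hyperbolic group, entropy divided by drift tends to the growth rate. They also work without free semigroups, and they control the drift through weak limits of stationary measures. Le Prince \cite{LeP} added long elements to a fixed walk for the opposite purpose of making the dimension small. Lemma \ref{lem:entropy} below is a form of Fano's inequality, and Lemma \ref{lem:overlap} is a matrix version of the bounded overlap of shadows familiar from Patterson--Sullivan theory \cite{Sul,Qui}. We prove both.

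\paragraph{Rauzy gasket.}
Let $\Delta\subset\PP(\R^3)$ be the triangle of lines spanned by nonnegative vectors. Let $\GR$ be the monoid generated by
\[
A_1=\begin{pmatrix}1&1&1\\0&1&0\\0&0&1\end{pmatrix},\quad
A_2=\begin{pmatrix}1&0&0\\1&1&1\\0&0&1\end{pmatrix},\quad
A_3=\begin{pmatrix}1&0&0\\0&1&0\\1&1&1\end{pmatrix}.
\]
The \textit{Rauzy gasket} is $X=\bigcap_k\bigcup_{i_1,\dots,i_k}A_{i_1}\cdots A_{i_k}\Delta$, and $\sA(\GR)$ is defined as in \eqref{eq:sA}. The second theorem of \cite{JLPX}, found independently by Jurga \cite{Jur}, is the following.

\begin{thm}[\cite{JLPX,Jur}]\label{thm:rauzy}
The Hausdorff dimension of $X$ satisfies $\dim X=\sA(\GR)\geqslant3/2$.
\end{thm}

The variational principle behind it has a separate proof in \cite{JLPX}, whereas here it follows from the same construction. As in \cite{JLPX}, we pass from Lyapunov dimension to Hausdorff dimension by the theorem of Li--Pan--Xu \cite{LPX}. That theorem plays no part in the proof of Theorem \ref{thm:main}.

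\paragraph{Organization.}
Section \ref{sec:prelim} fixes notation and proves an entropy inequality. Section \ref{sec:jumps} constructs the random walk, and Section \ref{sec:anosov} deduces Theorem \ref{thm:main}. Section \ref{sec:rauzy} is needed only for Theorem \ref{thm:rauzy}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Actions and random walks on the flag variety}

We write $\|\cdot\|$ for Euclidean and operator norms, and $\ninf{\cdot}$ for the maximum norm on $\R^n$. Note that $|\psi_s(x)|\leqslant2n\ninf{x}$. For $x\in\R^n$, put $e^x=\diag(e^{x_1},\dots,e^{x_n})$.

Let $\cF$ be the space of full flags $\xi=(\xi^1\subset\dots\subset\xi^{n-1})$ in $\R^n$. For each $\xi$, choose an orthogonal matrix $k_\xi$ whose first $p$ columns span $\xi^p$ for every $p$, and let $\hat\xi^p\in\wedge^p\R^n$ be the exterior product of these columns. For $g\in\SL_n(\R)$, the matrix $k_{g\xi}^{-1}gk_\xi$ is upper triangular, so
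\begin{equation}\label{eq:iwasawa}
g=k_{g\xi}\,e^{b(g,\xi)}\,u(g,\xi)\,k_\xi^{-1},
\end{equation}
where $u(g,\xi)$ is upper triangular with diagonal entries $\pm1$. The vector $b(g,\xi)\in\R^n$ is the \textit{Iwasawa cocycle}. The sum of its first $p$ coordinates is $\log\|(\wedge^pg)\hat\xi^p\|$, and the corresponding sum for $\kappa(g)$ is $\log\|\wedge^pg\|$. For $0<r<1$, set
\[
B_r(g)=\{\xi\in\cF:\|(\wedge^pg)\hat\xi^p\|\geqslant r\|\wedge^pg\|\text{ for }1\leqslant p\leqslant n-1\}.
\]
Then
\begin{equation}\label{eq:b}
\ninf{b(g,\xi)}\leqslant\ninf{\kappa(g)}\ \text{ on }\cF,\qquad
\ninf{b(g,\xi)-\kappa(g)}\leqslant\log(1/r)\ \text{ on }B_r(g).
\end{equation}
The first bound holds because the eigenvalues of $k_{g\xi}^{-1}gk_\xi$ have modulus between $\sigma_n(g)$ and $\sigma_1(g)$. The second holds because all partial sums of $\kappa(g)-b(g,\xi)$ lie in $[0,\log(1/r)]$.

We use the following classical facts about a Zariski dense measure $\nu$. They are due to Furstenberg, Guivarc'h--Raugi and Goldsheid--Margulis; see \cite[Lemma 4.6, Propositions 4.7 and 10.1, Theorem 10.9]{BQ}.
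\begin{enumerate}[(F1)]
\item There is a unique $\nu$-stationary probability measure $\mu_\cF$ on $\cF$. Its image $\mu$ under $\xi\mapsto\xi^1$ is the unique one on $\PP(\R^n)$.
\item For every $p$ and every proper subspace $W\subset\wedge^p\R^n$, we have $\mu_\cF\{\xi:\hat\xi^p\in W\}=0$.
\item We have $\lambda(\nu)=\iint b(g,\xi)\dd\nu(g)\dd\mu_\cF(\xi)$, and the coordinates of $\lambda(\nu)$ are distinct.
\end{enumerate}

\subsection{A lower bound for the entropy}

Formula \eqref{eq:hF} defines the entropy of a stationary measure on either $\PP(\R^n)$ or $\cF$. The next lemma applies to both spaces.

\begin{lem}\label{lem:entropy}
Let $\nu$ be a finitely supported probability measure with $\nu\geqslant t\,m_S$, and let $\eta$ be a $\nu$-stationary probability measure. Suppose that $B_g$, $g\in S$, are Borel sets with $\eta(B_g)\geqslant1-\delta$, and that no point lies in more than $M$ of the sets $gB_g$. Then
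\[\hF(\eta,\nu)\geqslant t\big((1-\delta)\log\#S-M-1\big).\]
\end{lem}

\begin{proof}
For $g\in\supp\nu$, put $f_g=\mathrm{d}g\eta/\mathrm{d}\eta$ and $I_g=\int f_g\log f_g\dd\eta$. Jensen's inequality gives $I_g\geqslant0$, so $\hF(\eta,\nu)$ is at least $t$ times the average of $I_g$ over $S$. Integrate the elementary inequality $x\log x\geqslant xy-e^y$ with $x=f_g$ and $y=(\log\#S)\mathbf 1_{gB_g}$. Since $(g\eta)(gB_g)=\eta(B_g)$, we get
\[I_g\geqslant(1-\delta)\log\#S-1-\#S\cdot\eta(gB_g).\]
Now average over $g\in S$ and use $\sum_{g\in S}\eta(gB_g)\leqslant M$.
\end{proof}

\section{Random walks with rare long jumps}\label{sec:jumps}

In this section, $\Lambda$ is a subsemigroup of a discrete subgroup of $\SL_n(\R)$, and $\nu_0$ is a Zariski dense measure on $\Lambda$. For $v\in\Z^n$, consider the finite set
\[S_v=\{g\in\Lambda:\ninf{\kappa(g)-v}\leqslant1\}.\]
Our goal is the following statement, which involves no Anosov hypothesis.

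\begin{prop}\label{prop:main}
Let $s\in[0,n-1]$, and suppose that for some $c>0$
\begin{equation}\label{eq:div}
\sum_{g\in\Lambda}\exp\big(-\psi_s(\kappa(g))-2c\ninf{\kappa(g)}\big)=\infty.
\end{equation}
Then there are $t\in(0,1)$ and $v\in\Z^n$ such that $\nu=(1-t)\nu_0+t\,m_{S_v}$ satisfies
\[\hF(\mu_\cF,\nu)>\psi_s(\lambda(\nu)).\]
\end{prop}

\subsection{Uniform non-concentration}

\begin{lem}\label{lem:nonconc}
For every $\delta>0$ there is $t\in(0,1)$ with the following property. For every finitely supported probability measure $\tau$ on $\SL_n(\R)$, the stationary measure $\mu_\cF$ of $(1-t)\nu_0+t\tau$ satisfies
\[\mu_\cF\{\xi:\|T\hat\xi^p\|<t\|T\|\}\leqslant\delta/n\]
for all $1\leqslant p\leqslant n-1$ and all $T\in\mathrm{End}(\wedge^p\R^n)$. In particular, $\mu_\cF(B_t(g))\geqslant1-\delta$ for every $g\in\SL_n(\R)$.
\end{lem}

\begin{proof}
Suppose that the property fails for $t=1/k$, for every $k\geqslant2$. Let $\mu_k$ be the offending stationary measure and $T_k$ the offending map, scaled to have norm $1$. Along a subsequence, $p$ is constant, $T_k\to T\neq0$, and $\mu_k\to\mu_\infty$ weakly. The total variation of $\mu_k-\nu_0*\mu_k$ is at most $2/k$, so $\mu_\infty$ is $\nu_0$-stationary.

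For each $r>0$, the closed set $\{\xi:\|T\hat\xi^p\|\leqslant r\}$ has $\mu_k$-measure at least $\delta/n$ when $k$ is large. Hence its $\mu_\infty$-measure is at least $\delta/n$. Letting $r\to0$ gives $\mu_\infty\{\xi:\hat\xi^p\in\ker T\}\geqslant\delta/n$, which contradicts (F2) for $\nu_0$.
\end{proof}

\subsection{Overlaps of shadows}

\begin{lem}\label{lem:overlap}
For every $r\in(0,1)$ there is $M$ such that, for every $v\in\Z^n$, no flag lies in more than $M$ of the sets $gB_r(g)$, $g\in S_v$.
\end{lem}

\begin{proof}
Let $\zeta=g\xi$ with $g\in S_v$ and $\xi\in B_r(g)$, and write $b=b(g,\xi)$ and $u=u(g,\xi)$. For $i<j$, the minor of $e^bu$ with rows $1,\dots,i$ and columns $1,\dots,i-1,j$ equals $\pm e^{b_1+\dots+b_i}u_{ij}$. Therefore
\[e^{b_1+\dots+b_i}|u_{ij}|\leqslant\|\wedge^ig\|\leqslant r^{-1}e^{b_1+\dots+b_i},\]
that is, $|u_{ij}|\leqslant1/r$. Also $\ninf{b-v}\leqslant1+\log(1/r)$ by \eqref{eq:b}. So \eqref{eq:iwasawa} gives
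\[g=k_\zeta e^v\cdot\big(e^{b-v}uk_\xi^{-1}\big)\in k_\zeta e^v\,\Omega,\]
where $\Omega\subset\GL_n(\R)$ is a compact set depending only on $r$. If $h\in S_v$ and $\zeta\in hB_r(h)$ as well, then $g^{-1}h\in\Omega^{-1}\Omega$. We take for $M$ the number of elements of the ambient discrete group in this compact set.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

Fix $\delta\in(0,1)$ with $(1-\delta)c>6n\delta$, and let $t$ be given by Lemma \ref{lem:nonconc}. Below, $C$ denotes constants that may depend on $t$ but not on $v$.

\paragraph{Step 1: counting.}
There are infinitely many $v\in\Z^n$ with
\begin{equation}\label{eq:count}
\log\#S_v\geqslant\psi_s(v)+c\ninf{v}.
\end{equation}
Indeed, the sets $S_v$ cover $\Lambda$, so the series \eqref{eq:div} is at most $C\sum_v\#S_v\,e^{-\psi_s(v)-2c\ninf{v}}$. If \eqref{eq:count} held only finitely often, this would converge by comparison with $\sum_ve^{-c\ninf{v}}$. Take $v$ satisfying \eqref{eq:count}, and put $\nu=(1-t)\nu_0+t\,m_{S_v}$.

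\paragraph{Step 2: the exponents.}
Let $g\in S_v$. By \eqref{eq:b}, $\ninf{b(g,\xi)-v}$ is at most $1+\log(1/t)$ on $B_t(g)$. It is at most $1+2\ninf{v}$ on the complement, which has $\mu_\cF$-measure at most $\delta$. For $g\in\supp\nu_0$, the cocycle $b(g,\xi)$ is bounded. Hence (F3) gives
\begin{equation}\label{eq:exponents}
\ninf{t^{-1}\lambda(\nu)-v}\leqslant2\delta\ninf{v}+C.
\end{equation}

\paragraph{Step 3: the entropy.}
By Lemmas \ref{lem:nonconc} and \ref{lem:overlap}, we may apply Lemma \ref{lem:entropy} with $B_g=B_t(g)$. This gives
\begin{equation}\label{eq:entropy}
t^{-1}\hF(\mu_\cF,\nu)\geqslant(1-\delta)\log\#S_v-C.
\end{equation}

\paragraph{Step 4: conclusion.}
Combining \eqref{eq:count}, \eqref{eq:exponents} and \eqref{eq:entropy} with $|\psi_s(x)|\leqslant2n\ninf{x}$, we obtain
\begin{align*}
t^{-1}\big(\hF(\mu_\cF,\nu)-\psi_s(\lambda(\nu))\big)
&\geqslant(1-\delta)\big(\psi_s(v)+c\ninf{v}\big)-\psi_s(v)-4n\delta\ninf{v}-C\\
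&\geqslant\big((1-\delta)c-6n\delta\big)\ninf{v}-C.
\end{align*}
This is positive once $v$ is large enough. \qed

\section{The variational principle for Anosov representations}\label{sec:anosov}

We need one standard property of a Borel Anosov representation, the existence of its limit map; see \cite[Proposition 4.9]{BPS}. This is a continuous $\rho$-equivariant map $\xi:\partial\Gamma\to\cF$ such that
\begin{equation}\label{eq:transverse}
\xi^1(x)\oplus\xi^{n-1}(y)=\R^n\qquad\text{whenever }x\neq y.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:anosov}, $\rho$ has finite kernel and $\Lambda=\rho(\Gamma)$ is discrete. Let $\nu_0$ be uniform on a finite symmetric generating set of $\Lambda$. Put $s=\sA(\rho)-\varepsilon$. If $s\leqslant0$, we can take $\nu=\nu_0$. Otherwise, choose $s'>s$ at which the series in \eqref{eq:sA} diverges.

For $g=\rho(\gamma)$ we have $\ninf{\kappa(g)}\leqslant K|\gamma|$ with $K$ constant. So \eqref{eq:anosov} provides $c>0$ and $C$ such that
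\[
\psi_{s'}(\kappa(g))-\psi_s(\kappa(g))\geqslant(s'-s)\log\frac{\sigma_1(g)}{\sigma_2(g)}\geqslant2c\ninf{\kappa(g)}-C\qquad(g\in\Lambda).
\]
Thus \eqref{eq:div} holds. Proposition \ref{prop:main} gives a measure $\nu$ on $\Lambda$, whose support contains that of $\nu_0$, with $\hF(\mu_\cF,\nu)>\psi_s(\lambda(\nu))$.

The set $\xi(\partial\Gamma)$ is nonempty, compact and invariant. It therefore carries a $\nu$-stationary measure, which is $\mu_\cF$ by (F1). By \eqref{eq:transverse}, the equivariant projection $\cF\to\PP(\R^n)$ is injective on this set, hence a homeomorphism onto its image. It follows that $\hF(\mu,\nu)=\hF(\mu_\cF,\nu)$, and so $\dimLY\mu\geqslant s$ by \eqref{eq:LY}.
\end{proof}

\begin{rem}
The proof uses Zariski density through (F1)--(F3). The paper \cite{JLPX} also contains a statement on the flag variety for representations that need not be Zariski dense, which we do not reprove.
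\end{rem}

\section{The dimension of the Rauzy gasket}\label{sec:rauzy}

\subsection{Preliminaries and notation}

We regard the elements of $\GR$ as words in $A_1,A_2,A_3$. The matrix $A_i$ maps the interior $\Delta^\circ$ into the part of $\Delta^\circ$ where the $i$-th coordinate exceeds the sum of the other two. These three parts are disjoint. Cancelling a common prefix, we see that
\begin{equation}\label{eq:prefix}
g\Delta^\circ\cap h\Delta^\circ\neq\varnothing\quad\Longrightarrow\quad\text{one of the words $g,h$ is a prefix of the other.}
\end{equation}
Both assertions of the next lemma are in \cite{JLPX}, as is the use of $A_1,A_2$ for the second. A change of basis shortens the proofs.

\begin{lem}\label{lem:basis}
The monoid $\GR$ is Zariski dense in $\SL_3(\R)$, and $\sA(\GR)\geqslant3/2$.
\end{lem}

\begin{proof}
In the basis $e_1,\,e_2,\,e_3-e_1-e_2$, the square-zero matrices $N_i=A_i-I$ become
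\[
N_1=\begin{pmatrix}0&1&0\\0&0&0\\0&0&0\end{pmatrix},\quad
N_2=\begin{pmatrix}0&0&0\\1&0&0\\0&0&0\end{pmatrix},\quad
N_3=\begin{pmatrix}1&1&-2\\1&1&-2\\1&1&-2\end{pmatrix}.
\]
The Zariski closure of $\GR$ is a group containing $I+\R N_i$, so its Lie algebra $\mathfrak h$ contains each $N_i$. Then $\mathfrak h$ contains $H=[N_1,N_2]=\diag(1,-1,0)$, and also the component $\diag(1,1,-2)$ of $N_3$ in $\ker\operatorname{ad}H$. So $\mathfrak h$ contains all traceless diagonal matrices, and hence each root component of $N_3$. None of these components vanishes, so $\mathfrak h=\mathfrak{sl}_3(\R)$.

In the same basis, a word $\gamma$ in $A_1,A_2$ is $\diag(m,1)$ with $m\in\SL_2(\Z)$ nonnegative. Hence $\kappa(\gamma)=(\log\|m\|,0,-\log\|m\|)+O(1)$ and $\psi_{3/2}(\kappa(\gamma))=2\log\|m\|+O(1)$. By Euclid's algorithm, every pair $(a,b)$ of coprime positive integers is the image of $(1,1)$ under some such $m$, and then $\|m\|\leqslant a+b$. The sum of $(a+b)^{-2}$ over these pairs diverges, so $\sA(\GR)\geqslant3/2$.
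\end{proof}

\subsection{The upper bound}

We follow the covering argument of \cite{JLPX}, which builds on Pollicott--Sewell \cite{PS}, with a shorter proof of the key estimate. Let $\Gamma'\subset\GR$ be the set of words whose last two letters differ.

\begin{lem}\label{lem:columns}
There is an absolute constant $C$ such that $\|\gamma\|\|x\|\leqslant C\|\gamma x\|$ for all $\gamma\in\Gamma'$ and all nonnegative vectors $x$.
\end{lem}

\begin{proof}
Right multiplication by $A_1$ changes the column sums $(a,b,c)$ of a matrix into $(a,a+b,a+c)$, and similarly for $A_2$ and $A_3$. By induction, the column sums of any word satisfy the three triangle inequalities. Right multiplication by $A_1A_2$ produces $(2a+b,\,a+b,\,2a+b+c)$, and these numbers lie in $[a+b,3(a+b)]$ because $c\leqslant a+b$. By symmetry, the column sums of any $\gamma\in\Gamma'$ are within a factor $3$ of one another. This proves the lemma for the $\ell^1$ norm, which suffices.
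\end{proof}

Let $\gamma\in\Gamma'$ and write $\sigma_i=\sigma_i(\gamma)$. Use an orthonormal basis of left singular vectors of $\gamma$. By Lemma \ref{lem:columns}, a unit vector $y$ spanning a point of $\gamma\Delta$ has coordinates $|y_i|\leqslant C\sigma_i/\sigma_1$. So $\gamma\Delta$ lies within $O(\sigma_3/\sigma_1)$ of a projective segment of length $O(\sigma_2/\sigma_1)$. It is therefore covered by $O(\sigma_2/\sigma_3)$ balls of radius $O(\sigma_3/\sigma_1)$. For $1\leqslant s\leqslant2$, the $s$-th powers of these radii add up to $O(e^{-\psi_s(\kappa(\gamma))})$.

Suppose that $\sA(\GR)<s\leqslant2$. Then $s>1$ and the series of these bounds converges. Hence the points lying in $\gamma\Delta$ for infinitely many $\gamma\in\Gamma'$ form a set of zero $s$-dimensional Hausdorff measure. By K\"onig's lemma, every point of $X$ lies in $\bigcap_kA_{i_1}\cdots A_{i_k}\Delta$ for some infinite sequence $(i_k)$. For the remaining points of $X$ this sequence is eventually constant. There are only countably many of them, since $\bigcap_kA_i^k\Delta=\{\R e_i\}$. Thus $\dim X\leqslant\sA(\GR)$, an inequality which is trivial if $\sA(\GR)=2$.

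\subsection{The lower bound}

\begin{prop}\label{prop:rauzy}
For $1\leqslant s<\sA(\GR)$, some Zariski dense measure $\nu$ on $\GR$ has a stationary measure $\mu$ with $\mu(X)=1$ and $\dimLY\mu\geqslant s$.
\end{prop}

\begin{proof}
We run the proof of Proposition \ref{prop:main} with $\Lambda=\GR\subset\SL_3(\Z)$ and with $\nu_0$ uniform on $\{A_1,A_2,A_3\}$. For $s<s'\leqslant2$,
\[\psi_{s'}(\kappa(g))-\psi_s(\kappa(g))=(s'-s)\log\frac{\sigma_1(g)}{\sigma_3(g)}\geqslant(s'-s)\ninf{\kappa(g)},\]
so \eqref{eq:div} holds for some $c>0$. Take $\delta,t,v,\nu$ as in that proof, so that \eqref{eq:count} and \eqref{eq:exponents} hold. The set $X$ is compact and $\GR X\subset X$, so $\mu(X)=1$ by (F1). It remains to prove \eqref{eq:entropy} with $\mu$ in place of $\mu_\cF$, for then Step 4 gives $\hF(\mu,\nu)>\psi_s(\lambda(\nu))$.

Let $B\subset\Delta^\circ$ be the set of lines spanned by unit vectors whose coordinates are all at least $t$. Lemma \ref{lem:nonconc}, applied to the three coordinate projections, gives $\mu(B)\geqslant1-\delta$. For such a unit vector $x$ and any nonnegative matrix $m$, we have $\|mx\|\geqslant t\|m(e_1+e_2+e_3)\|\geqslant t\|m\|$.

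Suppose that $g,h\in S_v$ and that $gB$ meets $hB$. By \eqref{eq:prefix}, after exchanging $g$ and $h$ if necessary, $h=gw$ with $w\in\GR$. There are then unit vectors $x,x'$ as above with $wx'=\|wx'\|x$, and
\[e^2\|g\|\geqslant\|h\|\geqslant\|gwx'\|=\|gx\|\,\|wx'\|\geqslant t^2\|g\|\,\|w\|.\]
So the integer matrix $w$ has norm at most $e^2t^{-2}$. The number of sets $gB$, $g\in S_v$, containing a given point is thus bounded in terms of $t$ alone. Lemma \ref{lem:entropy} with $B_g=B$ now gives the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rauzy}]
We use the following case of \cite[Theorem 1.10]{LPX}: if $\nu$ is a Zariski dense measure on a discrete subgroup of $\SL_3(\R)$, then its stationary measure $\mu$ on $\PP(\R^3)$ has Hausdorff dimension $\dimLY\mu$. With Proposition \ref{prop:rauzy}, it gives $\dim X\geqslant s$ whenever $1\leqslant s<\sA(\GR)$. Lemma \ref{lem:basis} and the upper bound complete the proof.
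\end{proof}

\begin{small}
\begin{thebibliography}{GMM18}
\addcontentsline{toc}{section}{References}

\bibitem[AMS95]{AMS}
H. Abels, G. A. Margulis and G. A. Soifer, \textit{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995), 1--30.

\bibitem[BPS19]{BPS}
J. Bochi, R. Potrie and A. Sambarino, \textit{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019), 3343--3414.

\bibitem[BQ16]{BQ}
Y. Benoist and J.-F. Quint, \textit{Random walks on reductive groups}, Ergeb. Math. Grenzgeb. 62, Springer, 2016.

\bibitem[Fal88]{Fal}
K. J. Falconer, \textit{The Hausdorff dimension of self-affine fractals}, Math. Proc. Cambridge Philos. Soc. 103 (1988), 339--350.

\bibitem[GMM18]{GMM}
S. Gou\"ezel, F. Math\'eus and F. Maucourant, \textit{Entropy and drift in word hyperbolic groups}, Invent. Math. 211 (2018), 1201--1255; arXiv:1501.05082.

\bibitem[JLPX23]{JLPX}
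Y. Jiao, J. Li, W. Pan and D. Xu, \textit{On the dimension of limit sets on $\PP(\R^3)$ via stationary measures: variational principles and applications}, arXiv:2311.10262.

\bibitem[Jur26]{Jur}
N. Jurga, \textit{Hausdorff dimension of the Rauzy gasket}, J. Eur. Math. Soc. (2026), doi:10.4171/JEMS/1745; arXiv:2312.04999.

\bibitem[Lab06]{Lab}
F. Labourie, \textit{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006), 51--114.

\bibitem[LeP07]{LeP}
V. Le Prince, \textit{Dimensional properties of the harmonic measure for a random walk on a hyperbolic group}, Trans. Amer. Math. Soc. 359 (2007), 2881--2898.

\bibitem[LL25]{LL}
F. Ledrappier and P. Lessa, \textit{Dimension gap and variational principle for Anosov representations}, J. \'Ec. polytech. Math. 12 (2025), 71--100.

\bibitem[LPX23]{LPX}
J. Li, W. Pan and D. Xu, \textit{On the dimension of limit sets on $\PP(\R^3)$ via stationary measures: the theory and applications}, arXiv:2311.10265.

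\bibitem[MS23]{MS}
I. D. Morris and \c{C}. Sert, \textit{A variational principle relating self-affine measures to self-affine sets}, arXiv:2303.03437.

\bibitem[PS21]{PS}
M. Pollicott and B. Sewell, \textit{An upper bound on the dimension of the Rauzy gasket}, arXiv:2110.07264.

\bibitem[PSW23]{PSW}
M. B. Pozzetti, A. Sambarino and A. Wienhard, \textit{Anosov representations with Lipschitz limit set}, Geom. Topol. 27 (2023), 3303--3360.

\bibitem[Qui02]{Qui}
J.-F. Quint, \textit{Mesures de Patterson--Sullivan en rang sup\'erieur}, Geom. Funct. Anal. 12 (2002), 776--809.

\bibitem[Ske25a]{Ske1}
A. Skenderi, \textit{Free semigroups of large critical exponent}, arXiv:2502.02003.

\bibitem[Ske25b]{Ske2}
A. Skenderi, \textit{Asymptotically large free semigroups in Zariski dense discrete subgroups of Lie groups}, arXiv:2510.10863.

\bibitem[Sul79]{Sul}
D. Sullivan, \textit{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979), 171--202.

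\bibitem[Yan19]{Yang}
W. Yang, \textit{Statistically convex-cocompact actions of groups with contracting elements}, Int. Math. Res. Not. 2019, no. 23, 7259--7323.

\end{thebibliography}
\end{small}

\end{document}
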